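# Short proofs of the local limit theorem in deterministic systems and of the divergence of polynomial double averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Sanadhya proved that every ergodic aperiodic system carries a $\mathbb Z^d$-valued function satisfying the local central limit theorem. They deduced that polynomial double averages of two zero-entropy transformations can diverge. We give short proofs of both theorems, in stronger forms. The first proof cuts Gaussian white noise into frequency bands, rounds each band to the lattice, and copies it onto a Rokhlin tower. It uses no characteristic functions and no central limit theorem, and it gives a rate. The second proof is independent of the first and shows that a generic pair of transformations is a counterexample.

## 1. Results and background

As usual, probability spaces are standard. Write $S_nf=\sum_{j=0}^{n-1}f\circ T^j$. Fix $d\ge1$ and $\sigma>0$, and put
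$$\varphi_v(x)=(2\pi v\sigma^2)^{-d/2}\,e^{-|x|^2/(2v\sigma^2)}\qquad(v>0,\ x\in\mathbb R^d).$$

**Theorem A.** *Let $T$ be an aperiodic measure-preserving transformation of a probability space $(X,m)$, and let $\omega(n)\to\infty$. There is a square-integrable $f:X\to\mathbb Z^d$ with $\int f\,dm=0$ such that*
$$\sup_{x\in\mathbb Z^d}\ n^{d/2}\,\bigl|m(S_nf=x)-\varphi_n(x)\bigr|=O\!\left(\frac{\omega(n)}{\sqrt n}\right)\qquad(n\to\infty).$$

Taking $\sigma^2=2(\ln2)^2$ and $\omega(n)=n^{1/4}$ gives Theorem 1.1 of Kosloff and Sanadhya [KS]. We do not assume that $T$ is ergodic or invertible.

Call an integer sequence $p$ *sparse* if $p(n+1)-p(n)$ tends to $+\infty$ or to $-\infty$. Every integer-valued polynomial of degree at least $2$ is sparse. Let $\mu$ be the fair-coin measure on $\Omega=\{0,1\}^{\mathbb Z}$, and let $A=\{x:x_0=1\}$. Let $\mathcal G$ be the Polish group of invertible $\mu$-preserving transformations with the weak topology. In this topology, $T_i\to T$ means that $\mu(T_iC\,\triangle\,TC)\to0$ for every cylinder $C$.

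**Theorem B.** *Let $p,q$ be sparse. For a residual set of pairs $(T,S)\in\mathcal G^2$, both $T$ and $S$ are ergodic with zero entropy, and the sequence*
$$c_N(T,S)=\frac1N\sum_{n=0}^{N-1}\mu\bigl(T^{-p(n)}A\cap S^{-q(n)}A\bigr)$$
*has lower limit $0$ and upper limit $1/2$.*

The number $c_N$ is the integral of $\frac1N\sum_{n<N}1_A\circ T^{p(n)}\cdot1_A\circ S^{q(n)}$. These averages therefore do not converge in $L^2(\mu)$, which gives Theorem 1.2 of [KS]. The supplementary non-recurrence result, Theorem 1.4 of [KS], is not treated here.

### Previous proofs

**The local limit theorem.** Burton and Denker [BD] found a function satisfying the central limit theorem in every aperiodic system, and Volný [V] obtained invariance principles. Kosloff and Volný [KV] proved the lattice local theorem for $d=1$, and [KS] extends their argument to all $d$. Chandgotia, Kosloff and Sanadhya [CKS] recently removed the ergodicity assumption from [KV], keeping the same function and the same analysis.

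To my knowledge this is the only known method. It has four stages:

1. Realize an independent triangular array exactly, using Alpern towers independent of a partition.
2. Isolate a main term of $S_nf$ by three successive decompositions.
3. Prove a central limit theorem for that term by checking Lindeberg's condition.
4. Apply Fourier inversion, with separate characteristic-function estimates near and away from zero. The latter estimate uses the arithmetic of the block lengths.

**Divergence.** The question is due to Frantzikinakis and Host [FH]. Huang, Shao and Ye [HSY] treated degrees at least $5$, and Austin [A] treated equal polynomials. The proof in [KS] for all degrees at least $2$ uses the planar local theorem, a skew product, and estimates for the range of a cocycle.

The simplest earlier proof I know is Ryzhikov's [R1], which already allows all sequences whose gaps tend to $+\infty$. He builds an infinite-measure rank-one transformation with spacers adapted to $p,q$, and conjugates it by an infinite product of permutations of tower levels. He then passes to Poisson suspensions and deduces zero entropy from their spectral theory.

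### What is new

Our proof of Theorem A needs only the ordinary Rokhlin lemma in place of stage 1. At each time $n$ just two terms of our series for $f$ matter, and they are, up to a negligible error, independent rounded Gaussians. A Lipschitz estimate for $\varphi_v$ then replaces stages 2–4. It also gives a rate, which [KV], [KS] and [CKS] do not state.

Our proof of Theorem B uses the Bernoulli shift, one permutation of a finite set, and Baire's theorem. It needs no cutting and stacking, infinite measure, suspension or spectral theory. No zero-entropy system has to be constructed, since zero entropy is generic. The proof does not give an explicit pair, but it shows that divergence is typical.

Several ingredients are borrowed. Summing coboundaries built on towers goes back to [BD, V], and making each one independent of its predecessors over a long window is from [KV]. Lacey [L] used spectral representations for related weak limit theorems. Adding a uniform variable before rounding is the classical device of dithering. Conjugating a Bernoulli shift to force divergence is in the spirit of Furstenberg's example [F, p. 40]. Ryzhikov [R2] used the density of Bernoulli transformations in a category argument about entropy invariants.

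### Classical facts used

Besides basic probability and ergodic theory, we use the following.

* **Rokhlin's lemma** ([H]; see [AC] for non-invertible maps). If $T$ is aperiodic and $H\ge1$, there is a set $B$ such that $B,T^{-1}B,\dots,T^{-H}B$ are disjoint and have total measure at least $1-1/H$.
* **Lyapunov's convexity theorem** ([Ru, Theorem 5.5]), needed only for non-invertible $T$. Given finitely many finite nonatomic measures $\nu_i$ on $B$ and $t\in[0,1]$, some $E\subset B$ has $\nu_i(E)=t\nu_i(B)$ for all $i$.
* **Halmos's weak approximation theorem** [H]. Call $Q\in\mathcal G$ *local* if it permutes the words on a finite set of coordinates and leaves the other coordinates unchanged. Local maps are dense in $\mathcal G$. (They are Halmos's dyadic permutations, if the coordinates are read as binary digits.)
* **Halmos's conjugacy lemma** [H]. The conjugacy class of any aperiodic element of $\mathcal G$ is dense.

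## 2. Proof of Theorem A

Implied constants in this section depend only on $d$ and $\sigma$. Integer and fractional parts of vectors are taken coordinatewise. Two laws are *$\varepsilon$-close* if they differ by at most $\varepsilon$ on every set. The scaling $\varphi_v(x)=v^{-d/2}\varphi_1(x/\sqrt v)$ gives
$$\sup_x|\nabla\varphi_v(x)|=O(v^{-(d+1)/2}),\qquad \sup_x|\partial_v\varphi_v(x)|=O(v^{-(d+2)/2}).\tag{1}$$

### Rounded Gaussians

Let $\gamma_v$ be the law of $\lfloor G+\theta\rfloor$, where $G$ has density $\varphi_v$ and $\theta$ is independent of $G$ and uniform on $[0,1)^d$.

**Lemma 1.** *If $v,v'>0$ and $s=v+v'$, then uniformly in $x\in\mathbb Z^d$,*
$$(\gamma_v*\gamma_{v'})(x)=\varphi_s(x)+O(s^{-(d+1)/2}).$$

*Proof.* We may assume $v\ge s/2$, so $\varphi_v$ has Lipschitz constant $\ell=O(s^{-(d+1)/2})$. For $y\in\mathbb Z^d$,
$$\gamma_v(y)=\mathbb E\int_{y-\theta+[0,1)^d}\varphi_v=\varphi_v(y)+O(\ell).$$
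Let $Z=\lfloor G'+\theta\rfloor$ have law $\gamma_{v'}$, with $G'$ of density $\varphi_{v'}$. Since $|Z-G'|\le\sqrt d$,
$$(\gamma_v*\gamma_{v'})(x)=\mathbb E\,\gamma_v(x-Z)=\mathbb E\,\varphi_v(x-G')+O(\ell)=\varphi_s(x)+O(\ell).\qquad\square$$

For $0<t\le1$ put
$$K_n(t)=\Bigl|\sum_{j=0}^{n-1}e^{i\pi jt}\Bigr|^2=\frac{1-\cos\pi nt}{1-\cos\pi t}.$$
Expanding the square and using $1-\cos\pi t\ge2t^2$, we get
$$\int_0^1K_n=n,\qquad 0\le K_n(t)\le\min(n^2,t^{-2}).\tag{2}$$

**Lemma 2.** *For $0<a<b\le1$ there is a stationary $\mathbb Z^d$-valued process $(Y_j)_{j\in\mathbb Z}$ such that, for every $n\ge1$, the increment $Y_n-Y_0$ has law $\gamma_v$ with $v=\int_a^bK_n$. Moreover,*
$$\|Y_0\|_2=O(a^{-1/2}),\qquad \|Y_1-Y_0\|_2=O(b^{1/4}).$$

*Proof.* The sequence
$$r(n)=\frac{\sigma^2}{2}\int_a^b\frac{\cos\pi nt}{1-\cos\pi t}\,dt$$
is positive definite, being a positive mixture of cosines. Let $(U_j)$ be a centered stationary Gaussian process in $\mathbb R^d$ with independent coordinates, each of covariance $r$. Since $2r(0)-2r(n)=\sigma^2v$, the increment $U_n-U_0$ has density $\varphi_v$.

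Take a single $\theta$, uniform on $[0,1)^d$ and independent of $U$, and set $Y_j=\lfloor U_j+\theta\rfloor$. This process is stationary, and
$$Y_n-Y_0=\bigl\lfloor U_n-U_0+\{U_0+\theta\}\bigr\rfloor .$$
Conditionally on $U$, the fractional part $\{U_0+\theta\}$ is uniform. Hence $Y_n-Y_0$ has law $\gamma_v$.

The first norm bound follows from $r(0)\le\sigma^2/(4a)$ and $|Y_0-U_0|\le\sqrt d$. For the second, let $g\in\mathbb R$ and let $u$ be uniform on $[0,1)$. Then $\lfloor g+u\rfloor$ has mean $g$ and variance $\{g\}(1-\{g\})\le|g|$. Each coordinate of $U_1-U_0$ has variance $\sigma^2(b-a)$, so
$$\|Y_1-Y_0\|_2^2\le d\,(\sigma^2b+\sigma\sqrt b).\qquad\square$$

### Copying a process onto a tower

**Lemma 3.** *Let $(Y_j)_{j\in\mathbb Z}$ be a stationary square-integrable $\mathbb Z^d$-valued process. Let $\xi$ be a measurable function on $X$ with countably many values, and let $N\ge1$ and $\varepsilon>0$. There is $w:X\to\mathbb Z^d$ such that:*

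(a) *the law of $(\xi,w,w\circ T,\dots,w\circ T^N)$ is $\varepsilon$-close to $\operatorname{law}(\xi)\otimes\operatorname{law}(Y_0,\dots,Y_N)$;*

(b) *$\|w\|_2\le\|Y_0\|_2$ and $\|w\circ T-w\|_2\le\|Y_1-Y_0\|_2+\varepsilon$.*

*Proof.* By changing $\xi$ on a set of small measure and decreasing $\varepsilon$, we may assume that $\xi$ takes finitely many values. For large $H>N$, take a Rokhlin tower $B_j=T^{-j}B$, $0\le j\le H$, of measure at least $1-1/H$. Aperiodicity makes $m$ nonatomic, so the finitely many measures
$$\nu_{j,c}(E)=m\bigl(\{\xi=c\}\cap T^{-j}E\bigr)\le m(E)\qquad(E\subset B)$$
are nonatomic.

Choose a function $(y_{-H},\dots,y_0)$ on $B$ that has the law of $(Y_{-H},\dots,Y_0)$ under every nonzero $\nu_{j,c}$, normalized. If $T$ is invertible, these measures are restrictions of $m$ to finitely many sets, and we cut each cell they generate in the required proportions. In general, Lyapunov's theorem lets us cut off the required pieces of $B$ one at a time.

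Set $w=y_{-j}\circ T^j$ on $B_j$, and $w=0$ off the tower. On $B_j$ we have $w\circ T^i=y_{i-j}\circ T^j$ for $0\le i\le j$. Thus, conditionally on $B_j\cap\{\xi=c\}$ with $j\ge N$, the vector $(w,\dots,w\circ T^N)$ has the law of $(Y_0,\dots,Y_N)$. These sets cover all but measure $(N+1)/H$, which gives (a) for large $H$.

On each level $w$ has the law of $Y_0$, so $\|w\|_2\le\|Y_0\|_2$. On each of $B_1,\dots,B_H$, the function $w\circ T-w$ has the law of $Y_1-Y_0$. Elsewhere it agrees with $(w1_{B_H})\circ T-w1_{B_0}$, whose norm is at most $2H^{-1/2}\|Y_0\|_2$. This gives (b) for large $H$. $\square$

### The function

We may assume $1\le\omega(n)\le\sqrt n$. Put $a_0=1$ and $N_0=2$. For $k\ge1$, put $a_k=N_{k-1}^{-2(d+1)}$ and choose an integer $N_k\ge2N_{k-1}$ such that
$$\omega(n)\ge1/a_k\quad\text{for all }n>N_k.$$
Then $a_k\le a_{k-1}/16$, so all sums of powers of the $a_k$ below are dominated by geometric series.

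Define $w_1,w_2,\dots$ successively. To obtain $w_k$, apply Lemma 3 to the process of Lemma 2 for the band $[a_k,a_{k-1}]$, with
$$N=N_k,\qquad\varepsilon=a_{k+1},\qquad \xi=\xi_k:=(w_l\circ T^j)_{1\le l<k,\ 0\le j\le N_k}.$$
Here $\xi_1$ is constant. Put
$$f_k=w_k\circ T-w_k,\qquad f=\sum_{k\ge1}f_k .$$
By Lemmas 2 and 3,
$$\|w_k\|_2=O(a_k^{-1/2}),\qquad m(f_k\ne0)\le\|f_k\|_2^2=O(a_{k-1}^{1/2}).\tag{3}$$
The series therefore converges in $L^2$, and at almost every point it has only finitely many nonzero terms. Thus $f$ is $\mathbb Z^d$-valued and square integrable, with mean zero.

### The estimate

Let $n\ge16$, and take $k$ with $N_{k-1}<n\le N_k$. By construction,
$$1/a_{k-1}\le\omega(n),\qquad a_{k+1}\le n^{-2(d+1)}.\tag{4}$$

*The earlier terms are small.* They telescope:
$$R:=\sum_{l<k}S_nf_l=\sum_{l<k}(w_l\circ T^n-w_l).$$
By (3) and (4), $\int|R|\,dm=O(a_{k-1}^{-1/2})=O(\omega(n))$.

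*The later terms almost always vanish.* By (3) and (4),
$$m\bigl(S_nf_l\ne0\text{ for some }l\ge k+2\bigr)\le n\sum_{l\ge k+2}m(f_l\ne0)=O(n\,a_{k+1}^{1/2})=O(n^{-d}).$$

*The two remaining terms are nearly independent rounded Gaussians.* Put
$$v=\int_{a_k}^{a_{k-1}}K_n,\qquad v'=\int_{a_{k+1}}^{a_k}K_n.$$
Since $n\le N_k$, the variable $R$ is a function of $\xi_k$, and the pair $(R,S_nf_k)$ is a function of $\xi_{k+1}$. Apply Lemma 3(a) first to $w_{k+1}$ and then to $w_k$. It shows that the law of $(R,S_nf_k,S_nf_{k+1})$ is $(a_{k+1}+a_{k+2})$-close to $\operatorname{law}(R)\otimes\gamma_v\otimes\gamma_{v'}$. Consequently, uniformly in $x\in\mathbb Z^d$,
$$m(S_nf=x)=\int(\gamma_v*\gamma_{v'})(x-R)\,dm+O(n^{-d}).\tag{5}$$

By (2) and (4), the sum $s=v+v'$ satisfies
$$0\le n-s=\int_0^{a_{k+1}}K_n+\int_{a_{k-1}}^1K_n\le n^2a_{k+1}+\frac1{a_{k-1}}\le2\omega(n)\le\frac n2 .$$
Lemma 1 and then (1) give
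$$\begin{aligned}(\gamma_v*\gamma_{v'})(x-R)&=\varphi_s(x-R)+O(n^{-(d+1)/2})\\&=\varphi_n(x)+O\bigl((\omega(n)+|R|)\,n^{-(d+1)/2}\bigr).\end{aligned}$$
Insert this in (5). Since $\int|R|\,dm=O(\omega(n))$ and $n^{-d}\le n^{-(d+1)/2}$, we obtain
$$m(S_nf=x)=\varphi_n(x)+O\bigl(\omega(n)\,n^{-(d+1)/2}\bigr)$$
uniformly in $x$. This proves Theorem A. $\blacksquare$

## 3. Proof of Theorem B

By classical theorems of Halmos [H] and Rokhlin [Ro], the ergodic transformations of zero entropy are residual in $\mathcal G$. The short proof is recalled after this one.

For $c\in\{0,\frac12\}$ and $k\ge1$, the set
$$\mathcal U_{c,k}=\bigl\{(T,S):\ |c_N(T,S)-c|<1/k\text{ for some }N>k\bigr\}$$
is open, because each $c_N$ is continuous. Since $0\le c_N\le\frac12$, Baire's theorem reduces Theorem B to showing that each $\mathcal U_{c,k}$ is dense.

Let $\tau$ be the shift, $(\tau x)_i=x_{i+1}$. By Halmos's two density results, the conjugates of $\tau$ by local maps are dense in $\mathcal G$. So it suffices to approximate a pair
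$$T=P^{-1}\tau P,\qquad S=Q^{-1}\tau Q,$$
where $P$ and $Q$ are local maps acting on the coordinates in $[-r,r]$. For $|j|>2r$ we have $T^{-j}A=\tau^{-j}PA$ and $S^{-j}A=\tau^{-j}QA$. Both sets depend only on the coordinates in $j+[-r,r]$.

Fix $L\ge r$. By sparseness, choose $n_0\ge1$ so that the intervals $p(n)+[-r,r]$, $n\ge n_0$, are pairwise disjoint and miss $[-L,L]$, and so that the same holds for $q$. Take $N>kn_0$. For $n_0\le n<N$ put
$$B_n=\begin{cases}T^{-p(n)}A&\text{if }c=\tfrac12,\\ \Omega\setminus T^{-p(n)}A&\text{if }c=0,\end{cases}\qquad C_n=S^{-q(n)}A .$$

All these events depend on a finite set $F$ of coordinates outside $[-L,L]$. Each of the families $(B_n)$ and $(C_n)$ consists of independent events of probability $\frac12$, so each cuts $\{0,1\}^F$ into $2^{N-n_0}$ cells of equal size. Matching corresponding cells gives a permutation of $\{0,1\}^F$, and hence a local map $W_L$ with
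$$W_LB_n=C_n\qquad(n_0\le n<N).$$

Put $S_L=W_L^{-1}SW_L$. Since $W_LA=A$, we have $S_L^{-q(n)}A=W_L^{-1}C_n=B_n$. Thus every term of $c_N(T,S_L)$ with $n\ge n_0$ equals $c$, and
$$|c_N(T,S_L)-c|\le n_0/N<1/k.$$
So $(T,S_L)\in\mathcal U_{c,k}$. Finally, $W_L$ leaves the coordinates in $[-L,L]$ unchanged. Hence $W_L\to\mathrm{id}$ and $S_L\to S$ as $L\to\infty$, which proves density. $\blacksquare$

*Why ergodicity and zero entropy are residual.* Let $\mathcal P_r$ be the partition of $\Omega$ by the coordinates in $[-r,r]$. A transformation $T$ is ergodic with zero entropy exactly when, for all $r$ and all $C\in\mathcal P_r$,
$$\inf_N\Bigl\|\frac1N\sum_{n<N}1_C\circ T^n-\mu(C)\Bigr\|_2=0
\quad\text{and}\quad
\inf_N\frac1NH_\mu\Bigl(\bigvee_{n<N}T^{-n}\mathcal P_r\Bigr)=0.$$
The expressions under the infima are continuous in $T$, so these conditions define a $G_\delta$ set. It contains every isomorphic copy of an irrational rotation, so it is dense by the conjugacy lemma.
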